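\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks
\begin{document}

\title{\textbf{Optimal Bounds on Diboson and Triboson Decays\\ of a Stueckelberg $Z'$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the bosonic decays of a Stueckelberg $Z'$ of mass $M$. For one dimension-six
interaction, Feng, Liu and Nath found a one-parameter ratio of the $WW$, $ZZ$ and $Z\gamma$
widths and proposed multiboson decays as a further test, without computing their rates.
Here all gauge invariant operators up to an arbitrary dimension $6+2N$ are allowed. At tree
level and leading order in $v/M$ we determine the exact set of possible widths into $WW$, $ZZ$,
$Z\gamma$, $\gamma h$, $ZZh$, $Z\gamma h$ and $\gamma hh$. In particular it is shown that
$\Gamma(ZVh)\ge M^2\,\Gamma(ZV)/(32\pi^2v^2K_N^-)$ for $V=Z,\gamma$, where
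$K_N^-=(N+1)(N+2)(N+3)(3N+14)/24+(-1)^N(N+1)(N+6)/4$, and that this constant is optimal for
every $N$. Optimal bounds are also found for operators with any even number of Higgs fields.
The analysis uses the helicity formalism and the $U(3)$ symmetry of three-body phase space.
For the original model we compute all leading three-body widths. At $M=2$ TeV their sum
is 2.1 to 3.4 times the total diboson width.
\end{abstract}

\section{Introduction}

The ATLAS data of LHC run I showed a diboson excess near 2 TeV~\cite{atlas1}, which is absent
in the larger run II sample~\cite{atlas2}. To explain it, Feng, Liu and Nath~\cite{FLN} coupled a
Stueckelberg $Z'$ to the electroweak field strengths, derived the ratio $WW:ZZ:Z\gamma$, and
noted that multiboson decays should accompany these modes. Their work raises a question that
does not depend on the excess. If a singlet spin one resonance decays to $ZZ$ or $Z\gamma$, at
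what rate must it decay to three bosons? In this work we answer this question with optimal
constants, for interactions of any dimension. The main result is Eq.~\eqref{region}, and it is
extended in Eqs.~\eqref{series} and \eqref{busy}.

Related work includes the classification of $Z'ZZ$ couplings~\cite{KLS}, models of $\gamma h$
resonances~\cite{DFK}, and the effective theory of Stueckelberg vectors~\cite{KLM}. The most
general earlier treatment known to us is that of Heiles, K\"onig and Neubert~\cite{HKN}. They
parametrize all the two-body amplitudes, but do not bound the three-body rates. Li, Liu and
Wang~\cite{LLW} recently studied operators containing $(H^\dagger H)^n$, including one for a
$Z'$, and computed multi-Higgs rates for specific scalar resonance operators. We use three ideas
from the literature. Amplitudes of the broken phase are soft Higgs limits of contact terms with
more legs~\cite{Higgsing}. A measured coupling can force amplitudes of higher
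multiplicity~\cite{CL}. Contact terms are harmonics of a unitary group acting on phase space, as
shown by Henning and Melia~\cite{HM} (see also~\cite{CHS}). What is new here is the exact
solution of the resulting extremal problem.

\section{$Z'$ to diboson decays}

The field $Z'_\mu=C_\mu+\partial_\mu\sigma/M$ is invariant under $U(1)_X$ and under the standard
model gauge group. After integration by parts its most general linear interaction is
\begin{equation}
{\cal L}_{\rm int}=Z'_\mu J^\mu , \label{L}
\end{equation}
where $J^\mu$ is a Hermitian gauge invariant polynomial in the standard model fields and their
covariant derivatives. We take the operators in Eq.~\eqref{L} to have dimension at most $6+2N$,
with $N\ge0$ and with $Z'$ counted as dimension one. Their coefficients are arbitrary, and CP
is not assumed.

We work at tree level and to first order in ${\cal L}_{\rm int}$. All other vertices are those of
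the standard model. The limit $v/M\to0$ is taken at fixed couplings, where $v=246$ GeV. Unless
stated otherwise, a two-body width means its term of order $v^2$ and a three-body width its term
of order $v^0$. Longitudinal gauge bosons may then be replaced by Goldstone bosons~\cite{ET}. We write
\begin{equation}
H=\frac1{\sqrt2}\begin{pmatrix}\phi_1+i\phi_2\\ \rho+iG\end{pmatrix},\qquad \rho=v+h,\qquad
Z=c_WW^3-s_WB,\qquad \gamma=s_WW^3+c_WB .
\end{equation}

First we identify the operators that contribute. An operator whose vertex with the fewest legs
vanishes on shell can be traded, by a field redefinition, for operators with more fields or lower
dimension~\cite{basis}. The dimension is never raised. This removes kinetic mixing. By the
Landau-Yang theorem~\cite{LY} it also removes all operators with just two field strengths. The
remaining bosonic operators with at most three standard model fields are
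\begin{equation}
g_HZ'^\mu H^\dagger i\overleftrightarrow D_\mu H,\qquad Z'F^3,\qquad
Z'B\,H^\dagger H,\qquad Z'W^aH^\dagger\sigma^aH . \label{classes}
\end{equation}
In the last three, $F$, $B$ and $W^a$ are field strengths and any number of derivatives may appear.

Operators with more fields need at least two factors of $v$ in a two-body amplitude and one in a
three-body amplitude, so they are subleading. Operators with fermions do not enter bosonic tree
amplitudes. The class $Z'F^3$ gives three gauge bosons at leading order and contributes to none
of our channels.

The $g_H$ term does not contribute to $ZZ$, $Z\gamma$, $\gamma h$, $ZZh$, $Z\gamma h$ or
$\gamma hh$. Indeed, a tree diagram with neutral external legs has only neutral lines. The neutral
vertices of this term and of the standard model contain no photon. They are also even under
$(Z',Z,G)\to-(Z',Z,G)$, while $Z'ZZ$ and $Z'ZZh$ are odd. If $g_H\ne0$ the $WW$ width is of
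order $v^0$, and the lower bound on it found below is trivial. We therefore set $g_H=0$.

Only the last two classes in Eq.~\eqref{classes} remain. Fix the helicity of the gauge boson,
call its momentum $p_1$, and call the scalar momenta $p_2,p_3$. Splitting the Higgs bilinear into
its symmetric and antisymmetric parts gives the neutral vertices
\begin{equation}
Z'V\Big[\tfrac12S_V\,(\rho\rho+GG)+A_V\,G\rho\Big],\qquad V=B,\ W^3 . \label{vertex}
\end{equation}
Here $S_V$ is even and $A_V$ is odd under $p_2\leftrightarrow p_3$. The four polynomials
$S_B,A_B,S_W,A_W$ can be chosen independently with complex coefficients. To realize a given
choice, use self-dual field strengths, replace momenta by covariant derivatives, and add the
Hermitian conjugate. The conjugate gives the opposite helicity. Since the fields in
Eq.~\eqref{vertex} are real and Lorentz invariance requires an odd number of derivatives besides
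the field strength, its vertex is the complex conjugate up to an overall sign. It thus gives the
same width. Up to signs, the same $S_W$ multiplies $W^1\phi_1\rho$ and $W^2\phi_2\rho$, and the
same $A_W$ multiplies $W^1\phi_2\rho$ and $W^2\phi_1\rho$. We define $A_Z,A_\gamma,S_Z,S_\gamma$
by the usual rotation.

A two-body amplitude arises when $\rho$ is replaced by $v$. It equals $v$ times the vertex at
$p_3=0$. At that point angular momentum conservation leaves a single amplitude, in which the spin
of the $Z'$ is carried by the gauge boson. We call it $a_V$ for the vertex $A_V$ and $b_V$ for
the vertex $S_V$. Summing over the two helicities and averaging over the $Z'$ spin gives, with
$\Gamma_0=v^2/(24\pi M)$,
\begin{equation}
\begin{aligned}
\Gamma(ZZ)&=\Gamma_0|a_Z|^2, &\qquad \Gamma(Z\gamma)&=\Gamma_0|a_\gamma|^2,\\
\Gamma(\gamma h)&=\Gamma_0|b_\gamma|^2, &\qquad \Gamma(WW)&=2\Gamma_0\big(|a_W|^2+|b_W|^2\big),
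\end{aligned}\label{two}
\end{equation}
where $a_W=c_Wa_Z+s_Wa_\gamma$. A parametrization by four such complex numbers was given
in~\cite{HKN}.

\section{$Z'$ to triboson decays}

At order $v^0$ a bosonic amplitude has an even number of scalars. Hence $ZZh$ and $Z\gamma h$
consist only of $Z_TGh$ and $\gamma Gh$. These amplitudes and that of $\gamma hh$ are the contact
vertices of Eq.~\eqref{vertex}. Let $\|A\|^2$ be the phase space average of $\sum_m|A_m|^2$,
where $m=1,0,-1$ is the $Z'$ spin. The two- and three-body phase space volumes are $1/(8\pi)$
and $M^2/(256\pi^3)$. With
\begin{equation}
\eta=\frac{M^2}{32\pi^2v^2}
\end{equation}
we therefore have
\begin{equation}
\Gamma(ZZh)=\eta\Gamma_0\|A_Z\|^2,\qquad \Gamma(Z\gamma h)=\eta\Gamma_0\|A_\gamma\|^2,\qquad
\Gamma(\gamma hh)=\tfrac12\eta\Gamma_0\|S_\gamma\|^2 . \label{three}
\end{equation}
We must find the largest value that an amplitude of unit norm can take at the soft point $p_3=0$.
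The representation theory used below is standard~\cite{GW}.

In the $Z'$ rest frame write $p_i=\lambda_i\lambda_i^\dagger$ with two-component spinors
$\lambda_i$. Momentum conservation, $\sum_ip_i=M\mathbf 1$, says that $\lambda_{i\alpha}/\sqrt M$
are the first two columns of a matrix $U\in U(3)$. The phase space measure is proportional to
$\delta^4(P-\sum_i p_i)\prod_id^2\lambda_i\,d^2\bar\lambda_i$. It is invariant under left
multiplication of $U$, so phase space averages are Haar averages~\cite{HM}. The point $U=1$ has
$\lambda_3=0$ and is a soft point.

The \emph{weight} of a monomial is the triple whose $i$-th entry is its degree in $\lambda_i$
minus its degree in $\bar\lambda_i$. For one of the two helicities our amplitudes have weight
$(2,0,0)$. They do not depend on the third column of $U$. Under right multiplication by $U(2)$
the triplet $A_m$ has spin one and charge two, so it forms the representation $(2,0)$.

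By the Peter-Weyl theorem we can expand $A_m$ in matrix elements $D^\mu(U)$ of the irreducible
representations $V_\mu$ of $U(3)$, with highest weights $\mu$ and dimensions $d_\mu$. The
branching rule to $U(2)\times U(1)$ says that $V_\mu$ contains $(2,0)$ with zero $U(1)$ charge
exactly when $\mu_1\ge2\ge\mu_2\ge0\ge\mu_3$ and $\sum_i\mu_i=2$. It then contains it once. Thus
\begin{equation}
\mu=(k+2,\ c,\ -k-c),\qquad k\ge0,\quad c=0,1,2 . \label{mu}
\end{equation}
Let $e_1,e_0,e_{-1}$ be an orthonormal basis of this triplet in $V_\mu$, of weights $(2,0,0)$,
$(1,1,0)$ and $(0,2,0)$. By Schur's lemma every amplitude has the form
\begin{equation}
A_m(U)=\sum_\mu\sqrt{d_\mu}\,\langle f_\mu|D^\mu(U)|e_m\rangle ,
\end{equation}
where $f_\mu\in V_\mu$ has weight $(2,0,0)$. Its norm and its soft value $a=A_1(1)$ are
\begin{equation}
\|A\|^2=3\sum_\mu|f_\mu|^2,\qquad a=\sum_\mu\sqrt{d_\mu}\,\langle f_\mu|e_1\rangle . \label{norm}
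\end{equation}

Next we find which $\mu$ are available at a given operator dimension. The vertex of an operator
of dimension $d$ has degree $d-3$ in $\lambda$ and $d-5$ in $\bar\lambda$. It is linear in the
$Z'$ polarization $\varepsilon$, so $d$ is even, say $d=6+2j$. Lorentz invariance makes it a sum
of monomials
\begin{equation}
\langle i|\varepsilon|l]\times(j+1\ \text{angle brackets})\times(j\ \text{square brackets}).
\label{mono}
\end{equation}
Let ${\cal P}_j$ be the span of these monomials with arbitrary particle labels. This space is
invariant under $U(3)$, and its elements of weight $(2,0,0)$ are exactly the vertices of
dimension $6+2j$.

A bracket contains a given spinor at most once. Hence every weight $w$ of ${\cal P}_j$ obeys
$w_1\le j+2$ and $w_3\ge-j-1$. Applying this to the highest weight~\eqref{mu}, we see that
dimension at most $6+2N$ allows only
\begin{equation}
k\le N\quad\text{for } c=0,1,\qquad\qquad k\le N-1\quad\text{for } c=2 . \label{range}
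\end{equation}
All of these occur. With $y=\langle12\rangle[23]$ and $P=\sum_ip_i$, consider
\begin{equation}
\langle1|\varepsilon P|1\rangle\,y^k\in{\cal P}_k,\qquad
\langle12\rangle\langle1|\varepsilon|3]\,y^k\in{\cal P}_k,\qquad
\langle12\rangle^2[3|\varepsilon P|3]\,y^k\in{\cal P}_{k+1}.
\end{equation}
They are nonzero on phase space and have the weights~\eqref{mu} with $c=0,1,2$. They are built
from $P$, $\lambda_1$, $\bar\lambda_3$, $\langle12\rangle$ and $[23]$. Each of these is
annihilated by the raising operators
$E_{il}=\lambda_i\cdot\partial/\partial\lambda_l-\bar\lambda_l\cdot\partial/\partial\bar\lambda_i$
with $i<l$. So each of the three polynomials generates the whole of the corresponding $V_\mu$.
The allowed amplitudes are therefore precisely those with $\mu$ in the range~\eqref{range} and
arbitrary $f_\mu$ of weight $(2,0,0)$.

We now impose the symmetry under $p_2\leftrightarrow p_3$. Let $\Pi\in U(3)$ be the matrix that
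interchanges 2 and 3. An even or odd amplitude has $D^\mu(\Pi)f_\mu=\pm f_\mu$. In
Eq.~\eqref{norm} we may then replace $e_1$ by its projection $\frac12(1\pm D^\mu(\Pi))e_1$. The
Cauchy-Schwarz inequality gives
\begin{equation}
|a|^2\le K_N^\pm\|A\|^2,\qquad K_N^\pm=\frac16\sum_\mu d_\mu(1\pm\pi_\mu),\qquad
\pi_\mu=\langle e_1|D^\mu(\Pi)|e_1\rangle , \label{CS}
\end{equation}
where the sum runs over the range~\eqref{range}. Equality holds for the allowed choice
$f_\mu\propto\sqrt{d_\mu}\,(1\pm D^\mu(\Pi))e_1$.

To compute $\pi_\mu$, write $V_\mu=\det^c\otimes{\cal H}_{p,q}$ with $p=k+2-c$ and $q=k+2c$.
Here ${\cal H}_{p,q}$ is the space of harmonics of bidegree $(p,q)$ in $(z,\bar z)$ on the unit
sphere of $\mathbb C^3$. Its dimension is $(p+1)(q+1)(p+q+2)/2$. Up to a factor, $e_1$ is the only
vector of ${\cal H}_{p,q}$ that has weight $(2-c,-c,-c)$ and is annihilated by $E_{12}$. The functions
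\begin{equation}
z_1^{2-c}\,\bar z_2^{\,c}\,\bar z_3^{\,c}\,R(y_3),\qquad y_i=|z_i|^2,
\end{equation}
have both properties. For $\deg R\le k$ they lie in the orthogonal sum
$\bigoplus_{i\ge0}{\cal H}_{p-i,q-i}$. By the branching rule, each term with $0\le i\le k$ contains
one such vector and the other terms contain none. Counting dimensions shows that $e_1$ is the
function with $R=R_k$, the polynomial of degree $k$ orthogonal to all those of lower degree.

The $y_i$ are uniformly distributed on the simplex $\sum_i y_i=1$, and $\det\Pi=-1$. Hence
\begin{equation}
\pi_\mu=(-1)^c\,\frac{\int y_1^{2-c}y_2^cy_3^c\,R_k(y_2)R_k(y_3)}{\int y_1^{2-c}y_2^cy_3^c\,R_k(y_3)^2}.
\end{equation}
This ratio is evaluated by a standard argument for orthogonal polynomials. At fixed $y_3$ put
$y_2=(1-y_3)u$. The variable $u$ has density proportional to $u^c(1-u)^{2-c}$, with moments
$\langle u^i\rangle=(c+1)_i/(4)_i$, where $(x)_i$ is the rising factorial. Averaging $R_k(y_2)$
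over $u$ thus gives $(-1)^k\langle u^k\rangle R_k(y_3)$ plus a polynomial of lower degree. The
latter drops out by orthogonality, and
\begin{equation}
\pi_\mu=(-1)^{k+c}\,\frac{(c+1)_k}{(4)_k}.
\end{equation}
The representations that first appear at dimension $6+2j$ are the following, the last being
absent for $j=0$:
\begin{equation}
\begin{array}{c|c|c}
(k,c)&d_\mu&(-1)^jd_\mu\pi_\mu\\ \hline
(j,0)&(j+1)(j+2)(j+3)&6\\
(j,1)&\frac12(j+2)(j+3)(2j+5)&-3(2j+5)\\
(j-1,2)&j(j+2)(j+4)&-3j(j+4)
\end{array}
\end{equation}
The two columns add up to $\frac32(j+1)(j+2)(2j+7)$ and $-3(j^2+6j+3)$. Summing over
$0\le j\le N$ gives
\begin{equation}
\boxed{\,K_N^\pm=\frac{(N+1)(N+2)(N+3)(3N+14)}{24}\mp(-1)^N\,\frac{(N+1)(N+6)}4\,}\label{K}
\end{equation}
as is checked by induction. For dimensions $6,8,10,12$ one has $K^-=5,\frac{27}2,56,106$ and
$K^+=2,\frac{41}2,44,124$.

Combining Eqs.~\eqref{two}, \eqref{three} and \eqref{CS}, and applying the triangle inequality to
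$a_W=c_Wa_Z+s_Wa_\gamma$, we arrive at the main result:
\begin{equation}
\boxed{\begin{aligned}
\Gamma(ZZh)&\ge\frac{\eta}{K_N^-}\,\Gamma(ZZ), &\quad
\Gamma(Z\gamma h)&\ge\frac{\eta}{K_N^-}\,\Gamma(Z\gamma),\\
\Gamma(\gamma hh)&\ge\frac{\eta}{2K_N^+}\,\Gamma(\gamma h), &\quad
\Gamma(WW)&\ge2\Big(c_W\sqrt{\Gamma(ZZ)}-s_W\sqrt{\Gamma(Z\gamma)}\Big)^2 .
\end{aligned}}\label{region}
\end{equation}
The last relation involves only Eq.~\eqref{two}. For $N=0$ there is only one amplitude of each
symmetry, so the first three relations are equalities.

There are no other constraints on these seven widths. To see this, take any nonnegative values
that obey Eq.~\eqref{region}, with the three equalities if $N=0$. Choose $A_Z$, $A_\gamma$ and
$S_\gamma$ to be extremal in Eq.~\eqref{CS} and to give the required two-body widths, with $a_Z$
and $a_\gamma$ real and of opposite sign. All four relations are then saturated if $b_W=0$. The
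value of $b_W$ is free at fixed $S_\gamma$, since $S_B$ can compensate it. This raises
$\Gamma(WW)$ to any desired value. For $N\ge1$ we can add to each of $A_Z$, $A_\gamma$, $S_\gamma$
a multiple of $s_{23}$ times the dimension-six amplitude of the same symmetry, where
$s_{il}=2p_i\cdot p_l$. This term vanishes at the soft point. It raises the three-body width to
any desired value and leaves the two-body widths unchanged. Thus Eq.~\eqref{region} is the exact
allowed region.

Since $K_N^\pm\to\infty$, no bound of this form holds for arbitrary interactions of unbounded
dimension. A convergent infinite series of operators can nevertheless be treated. Let
$A=\sum_{j\ge0}A^{(j)}\neq0$ be one of $A_Z,A_\gamma,S_\gamma$, where $A^{(j)}$ comes from
dimension $6+2j$. Suppose that $\|A^{(j)}\|\le A_0r^j$ with $r<1$. Expanding Eq.~\eqref{K} gives
\begin{equation*}
24K_j^\pm\le3j^4+32j^3+123j^2+214j+120\le3(j+3)^4,
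\end{equation*}
so $K_j^\pm\le\kappa_j^2$ with $\kappa_j=(j+3)^2/\sqrt8$. Apply Eq.~\eqref{CS} to the partial sum
up to $j=L$, whose norm is at most $\|A\|+\sum_{j>L}A_0r^j$, and separately to each later term.
This gives $|a|\le\kappa_L\|A\|+2A_0\sum_{j>L}\kappa_jr^j$. Take $L$ to be the least nonnegative
integer with $A_0r^L\le\|A\|$. Then Eq.~\eqref{region} holds with
\begin{equation}
K_N^\pm\ \to\ \frac{(L+3)^4}8\Big[1+2\sum_{i\ge1}\Big(1+\frac i3\Big)^2r^i\Big]^2 . \label{series}
\end{equation}
Cancellations among infinitely many operators therefore weaken the bound by at most a factor
of order $\ln^4(A_0/\|A\|)$ at fixed $r$.

Finally we consider the situation of Ref.~\cite{LLW}, in which the leading operators contain more
Higgs fields. Let ${\cal L}_{\rm int}$ consist of operators with one electroweak field strength and
$2n$ Higgs fields, $n\ge2$, of dimension at most $4+2n+2N$. The leading two- and three-body
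amplitudes are now of order $v^{2n-1}$ and $v^{2n-2}$, and the widths below are the corresponding
leading terms. These amplitudes are again contact vertices, since a pole diagram for a three-body
decay contains a $Z'$ vertex of order $v^{2n-1}$ or higher.

Let ${\cal V}[G;\rho]$ be the part of the neutral vertex that is linear in $G$. Expanding it
around $\rho=v$ gives the amplitude $T(p)$ for $VG$ and the amplitude $A(p_2,p_3)$ for $VGh$. The
latter is a sum of monomials~\eqref{mono} with $j\le N$, but it need not be odd. The functional
${\cal V}$ is homogeneous of degree $2n-1$ in $\rho$. Invariance under the hypercharge rotation
$\delta G=\theta\rho$, $\delta\rho=-\theta G$ gives ${\cal V}[\rho;\rho]=0$. To first order in $h$
these two facts read
\begin{equation}
vA(p,0)=(2n-1)\,T(p),\qquad vA(0,p)=-T(p). \label{soft}
\end{equation}
The odd and even parts of $A$ thus have soft values $nT/v$ and $(n-1)T/v$, and they are
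orthogonal. The $G$-independent vertex is homogeneous of degree $2n$ in $\rho$, so the soft value
of the $\gamma hh$ amplitude is $(2n-1)/v$ times the $\gamma h$ amplitude. Eq.~\eqref{CS} now
gives, for $V=Z,\gamma$,
\begin{equation}
\Gamma(ZVh)\ge\eta\left[\frac{n^2}{K_N^-}+\frac{(n-1)^2}{K_N^+}\right]\Gamma(ZV),\qquad
\Gamma(\gamma hh)\ge\frac{(2n-1)^2\,\eta}{2K_N^+}\,\Gamma(\gamma h). \label{busy}
\end{equation}

These constants are also optimal. The only monomials of weight $(2,0,0)$ without $p_3$ are
$\varphi_2s_{12}^{\,j}$, where $\varphi_i=\langle1i\rangle\langle1|\varepsilon|i]$, and likewise
with 2 and 3 interchanged. Using $s_{12}+s_{13}+s_{23}=M^2$, any amplitude can therefore be
written without raising its dimension as $c_2\varphi_2+c_3\varphi_3+\Delta$, where every term of
$\Delta$ contains both $p_2$ and $p_3$. By Eq.~\eqref{soft} the extremal amplitude for $ZVh$ has
$c_2:c_3=(2n-1):-1$. This part is produced by $(H^\dagger H)^{n-1}$ times the odd dimension-six
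operator. Each term of $\Delta$ is produced by an operator
\begin{equation}
Z'\,(D\cdots DB)\,(H^\dagger H)^{n-2}\ {\rm Im}(H^\dagger D\cdots DH)\ {\rm Re}(H^\dagger D\cdots DH),
\end{equation}
with at least one derivative in each of the last two factors. These factors begin with
$v\,\partial\cdots\partial G$ and $v\,\partial\cdots\partial h$, so the operator does not change
$T$. For $\gamma hh$ one has $c_2=c_3$, and one uses the even dimension-six operator and two real
parts. In particular the operator $Z'_{\mu\nu}B^{\mu\nu}(H^\dagger H)^n$ of~\cite{LLW} saturates
the second bound in Eq.~\eqref{busy} at $N=0$.

\section{Phenomenology}

The minimal ratios allowed by Eq.~\eqref{region} are listed in Table~\ref{tab}. At dimension six
they are predictions with no free parameter, and $ZVh$ overtakes $ZV$ above
$M=\sqrt{160}\,\pi v\simeq9.8$ TeV. Within our approximations, a ratio below the entry for a given
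dimension excludes every interaction up to that dimension.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
 &\multicolumn{3}{c|}{$\Gamma(ZVh)/\Gamma(ZV)$}&\multicolumn{3}{c}{$\Gamma(\gamma hh)/\Gamma(\gamma h)$}\\
$M$&$d=6$&$d\le8$&$d\le10$&$d=6$&$d\le8$&$d\le10$\\ \hline
2 TeV&0.042&0.016&0.0037&0.052&0.0051&0.0024\\
5 TeV&0.26&0.097&0.023&0.33&0.032&0.015\\
10 TeV&1.05&0.39&0.093&1.31&0.13&0.059
\end{tabular}
\caption{Smallest possible ratios for operators of dimension $d$, from Eq.~\eqref{region}.}
\label{tab}
\end{table}

We now return to the model of Ref.~\cite{FLN},
\begin{equation}
{\cal L}_{\rm int}=\frac2{\Lambda^2}Z'_\mu\,\partial_\nu\big(W^{a\mu\lambda}W^{a\nu}{}_\lambda
+\alpha B^{\mu\lambda}B^\nu{}_\lambda\big).
\end{equation}
The Bianchi identity gives
$\partial_\nu(F^{\mu\lambda}F^\nu{}_\lambda)=F^{\mu\lambda}D^\nu F_{\nu\lambda}+\frac14\partial^\mu F^2$,
and the last term drops out because $\varepsilon\cdot P=0$. By the gauge field equations the
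interaction is equivalent, up to an overall sign, to
\begin{equation}
\frac2{\Lambda^2}Z'_\mu\big(g\,W^{a\mu\lambda}j^a_\lambda+\alpha g'B^{\mu\lambda}j^Y_\lambda\big),
\label{current}
\end{equation}
where $j^a$ and $j^Y$ are the isospin and hypercharge currents of the Higgs doublet and of all the
fermions. A similar redundancy of operators with two gauge fields was noted in~\cite{HKN}. The
Higgs terms have $S_V=0$ and $a_B=-\alpha t_Wa_W$, with $t_W=s_W/c_W$. Eq.~\eqref{two} then gives
$WW:ZZ:Z\gamma=2:c_W^2(1+\alpha t_W^2)^2:s_W^2(1-\alpha)^2$, which is the ratio of~\cite{FLN}.

For the three-body widths put $x=2E_1/M$, $t=(s_{12}-s_{13})/(xM^2)$ and $q=p_2-p_3$. The
normalized phase space measure is $x\,dx\,dt$ on $[0,1]\times[-1,1]$. With
$F_{\mu\nu}=p_{1\mu}\epsilon_\nu-p_{1\nu}\epsilon_\mu$, the sum over the polarizations of both
vector bosons is
\begin{equation}
\sum|\varepsilon^\mu F_{\mu\nu}q^\nu|^2=\tfrac14M^4x^2\big[2t^2+(1-x)(1-t^2)\big].
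\end{equation}
Its average is $M^4/10$, and its value at the soft point $x=t=1$ is $M^4/2$. This confirms
$K_0^-=5$ independently. Likewise the even vertex $Z'_{\mu\nu}F^{\mu\nu}$ gives a square
proportional to $x^2$, whose average is $\frac12$, confirming $K_0^+=2$.

A complex scalar with coupling ${\cal C}Z'_\mu F^{\mu\lambda}j_\lambda$ therefore contributes
${\cal C}^2M^5/(15360\pi^3)$ to the width. For a Weyl fermion the tensor $q^\lambda q^\sigma$ is
replaced by $Q^\lambda Q^\sigma-Q^2g^{\lambda\sigma}-q^\lambda q^\sigma$, where $Q=p_2+p_3$. Its
antisymmetric part drops out of the polarization sum. At fixed $Q$ the average of
$q^\lambda q^\sigma$ is $(Q^\lambda Q^\sigma-Q^2g^{\lambda\sigma})/3$, so a Weyl fermion
contributes twice as much as a scalar.

There are one scalar doublet and twelve fermion doublets, each with
$\sum_a{\rm tr}\,T^aT^a=\frac32$. The sum of $Y^2$ is $\frac12$ for the scalars and $10$ for the
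fermions. The total diboson width and the total three-body width generated by
Eq.~\eqref{current} are thus
\begin{equation}
\Gamma_2=\frac{v^2M^3(3g^2+\alpha^2g'^2)}{96\pi\Lambda^4},\qquad
\Gamma_3=\frac{M^5(75g^2+41\alpha^2g'^2)}{7680\pi^3\Lambda^4}.
\end{equation}
These include the average over the three $Z'$ spin states, which the two-body widths printed
in~\cite{FLN} omit.

The direct quark coupling $g_XZ'_\mu\bar q\gamma^\mu q$ of that model does not interfere with
$\Gamma_3$. The contact vertex has one derivative, so it is out of phase by $i$ with the
bremsstrahlung diagrams. Only a Levi-Civita term could survive in the spin sum, and it vanishes
because there are only three independent momenta. Hence, for every $\alpha$,
\begin{equation}
10\,\eta\le\frac{\Gamma_3}{\Gamma_2}=\frac{2\eta}5\,\frac{75+41\alpha^2t_W^2}{3+\alpha^2t_W^2}
<\frac{82}5\,\eta .
\end{equation}
At $M=2$ TeV the ratio lies between 2.1 and 3.4, so the diboson branching fraction is below one
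third even for $g_X=0$. At least $24/25$ of $\Gamma_3$ goes into a gauge boson and a nonresonant
fermion pair, a class of decays not considered in~\cite{FLN}. For example, the photon couples in
Eq.~\eqref{current} with ${\cal C}=2e(T^3+\alpha Y)/\Lambda^2$, so that for each charged lepton
\begin{equation}
\frac{\Gamma(\gamma\ell^+\ell^-)}{\Gamma(WW)}=\frac{s_W^2\eta}5\big[(1+\alpha)^2+4\alpha^2\big]
\ge\frac{4s_W^2\eta}{25}.
\end{equation}
This mode is present although the $Z'$ is leptophobic. It persists at $\alpha=1$, where the
$Z\gamma$ mode vanishes.

\section{Conclusion}

We have replaced the one-parameter diboson ratio of Ref.~\cite{FLN} by the exact allowed region of
seven diboson and triboson widths, for a Stueckelberg $Z'$ with interactions up to any given
dimension. Each of the decays $ZZ$, $Z\gamma$ and $\gamma h$ must be accompanied by the same decay
with one more Higgs boson. The smallest possible rate is given in closed form by Eqs.~\eqref{K}
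and \eqref{region}, and by Eq.~\eqref{busy} for operators with more Higgs fields. In the original
model the three-body decays outweigh the diboson decays already at 2 TeV.

The results hold at tree level and at leading order in $v/M$. Loops of standard model particles
give nonpolynomial amplitudes and are not covered. The optimal bounds fall as $N^{-4}$, so at LHC
masses they are numerically significant only for the lowest dimensions. They refer to total
widths, and their use in a search would require a study of acceptances.

\end{document}
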